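\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ev}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sh}{sh}

\title{Counting Problems for Automatic Structures over Infinite Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\omega$-tree-automatic structures in which an element may be named by many infinite trees. We prove that the quantifiers ``infinitely many'', ``uncountably many'' and ``$r$ modulo $m$ many'' effectively preserve regularity in all such structures. For the two cardinality quantifiers this was known only when names are unique. We also prove that every $\omega$-tree-automatic structure either has a presentation by finite trees or has the cardinality of the continuum. In particular, the $\omega$-tree-automatic ordinals are those below $\omega^{\omega^\omega}$, which solves a problem of Finkel and Todor\v{c}evi\'c. The results rest on a description of the classes of an automatic equivalence relation by finite codes. With the same tools we show that recognizability of automatic relations over infinite trees is \textsc{ExpTime}-complete.
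\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the number of classes of an equivalence relation on infinite trees that is given by a finite automaton. The question arises in the theory of automatic structures (\citealp{Blu99,BG00}). The elements of such a structure are named by words or trees. Automata describe its relations, and a further automaton tells whether two names denote the same element. First-order theories of automatic structures are decidable. To evaluate quantifiers that count elements, however, one has to count classes of names. What is known about this depends on the kind of names.

For finite words and finite trees, every presentation can be made \emph{injective}, so that each element has one name. For words one keeps the least name of each element, and for trees the result is due to \citet{CL07}. Counting elements then amounts to counting names.

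For infinite words, injective presentations need not exist (\citealp{HKMN08}). \citet{KL08} showed that cardinality and modulo counting quantifiers preserve regularity in the injective case. \citet{KRB08} extended this to all presentations, and they deduced that countable $\omega$-automatic structures have presentations by finite words.

Infinite trees yield the largest of the four classes, the \emph{$\omega$-tree-automatic} structures. \citet{Niw91} proved that a regular language of infinite trees is countable or has the cardinality of the continuum, and that in the first case it can be encoded by finite trees. \citet{BKR09} eliminated cardinality quantifiers from monadic second-order logic over trees. Both results count trees and therefore apply to injective presentations only. Whether the theorems of \citet{KRB08} hold for arbitrary presentations by infinite trees has remained open. Even the ordinals with such presentations were not known. \citet{FT13} determined the injectively $\omega$-tree-automatic ordinals and posed the general case as a problem. They also conjectured that countable structures presented by words of length $\omega^n$ have injective presentations of this kind.

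We settle these questions. Our results are as follows.
\begin{enumerate}[(1)]
\item\label{c:foc} Over every $\omega$-tree-automatic presentation, first-order logic with cardinality and modulo counting quantifiers effectively defines regular relations. Each definable set is countable or has cardinality $2^{\aleph_0}$ (Corollary~\ref{cor:foc}).
\item\label{c:count} A regular equivalence relation on infinite trees with countably many classes has a regular set of unique representatives. Every countable $\omega$-tree-automatic structure is tree-automatic (Theorem~\ref{thm:countable}).
\item\label{c:ord} Every uncountable $\omega$-tree-automatic linear order contains a copy of the real line, and the $\omega$-tree-automatic ordinals are those below $\omega^{\omega^\omega}$. The conjecture of Finkel and Todor\v{c}evi\'c holds (Corollaries~\ref{cor:orders} and~\ref{cor:omegan}).
\item\label{c:rec} It is \textsc{ExpTime}-complete to decide whether a relation given by a nondeterministic parity tree automaton is recognizable, that is, a finite union of products of regular languages (Theorem~\ref{thm:rec}).
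\end{enumerate}

\citet{LS19} decide whether an automatic equivalence relation on infinite words has finite index. They pass to representatives that have finite descriptions of a common shape, namely ultimately periodic words with equal prefix lengths and equal periods. They compare the descriptions by transition profiles, and they select least representatives among these finite objects. Our proofs for trees also use finite descriptions. The main task is to find a supply of finite descriptions that reaches every class. For (\ref{c:foc}) the supply must moreover be definable when the relation depends on an arbitrary, possibly non-regular, parameter tree.

Our descriptions consist of a finite tree whose leaves point into a \emph{bundle}, which offers a bounded number of infinite subtrees at each node. Along one branch, an argument of \citet{KRB08} allows us to replace the end of a tree by a standard end without changing its class. A tree has uncountably many branches, and equivalence need not survive infinitely many replacements. The new point is that finitely many replacements suffice: each one removes a whole subtree, finitely many such subtrees cover all branches, and the replacements do not disturb each other. This leaves trees that are standard outside finitely many branches. On these trees the relation is Borel, so the dichotomy of \citet{Sil80} applies. If the index is countable, a second round of replacements yields finite descriptions.

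Result~(\ref{c:rec}) continues the work on recognizability of automatic relations over finite words (\citealp{CCG06}), infinite words (\citealp{LS19,BG23}) and finite trees (\citealp{BGLZ22}). For infinite trees we know of no earlier decision procedure. Our algorithm searches for a pattern modelled on the one of \citet{BG23}.

Section~\ref{sec:prelim} fixes notation and lists the classical results that we use. Section~\ref{sec:index} contains the analysis of equivalence relations. We derive (\ref{c:foc})--(\ref{c:ord}) in Section~\ref{sec:foc} and (\ref{c:rec}) in Section~\ref{sec:rec}. Section~\ref{sec:conclusion} mentions some remaining questions.

\section{Preliminaries}\label{sec:prelim}

Alphabets are finite and non-empty, $[k]=\{1,\dots,k\}$, and countable means finite or countably infinite. For background on automata and logic see \citet{Tho97}.

\subsection{Tree Automata and $\omega$-Tree-Automatic Structures}

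A \emph{node} is a word in $\{0,1\}^*$, and $\le$ is the prefix order. A \emph{branch} is a maximal chain of nodes. Its \emph{side nodes} are the nodes outside it whose parent is on it. A \emph{cut} is a finite antichain that meets every branch. By K\"onig's lemma, if a set of nodes meets every branch, then its minimal elements form a cut. For $u<v$, the \emph{segment} $[u,v)$ is the set of all nodes $w$ with $u\le w$ and $v\not\le w$.

The set $T_\Sigma$ of \emph{trees} $x\colon\{0,1\}^*\to\Sigma$ is a compact metrizable space under the product topology. We write $x|_v$ for the subtree at $v$, and $x[v\leftarrow s]$ for the result of replacing it by $s$. A tuple of trees is identified with a tree over the product alphabet. Finite trees are identified with their paddings by a fresh letter $\bot$. A tree is \emph{regular} if it has finitely many distinct subtrees.

A \emph{parity tree automaton} has a finite state set $Q$, a set of initial states, transitions in $Q\times\Sigma\times Q\times Q$, and a priority function $\Omega\colon Q\to\N$. It accepts $x$ \emph{from} $q$ if it has a run on $x$ with $q$ at the root such that, on each branch, the largest priority seen infinitely often is even. Languages and relations that consist of the trees accepted from some initial state are called \emph{regular}. For finite trees this agrees with the usual notion. We abbreviate monadic second-order logic over the binary tree by MSO.

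\begin{proposition}[\citealp{Rab69,EJ91}; see \citealp{Tho97}]\label{prop:rabin}\leavevmode
\begin{enumerate}[(a)]
\item The regular relations are effectively the MSO-definable ones. Emptiness is decidable, and a regular member of a non-empty regular language can be computed.
\item In a parity game with finitely many priorities, each player has a positional strategy that wins from all of that player's winning positions.
\end{enumerate}
\end{proposition}

Regular trees, finiteness of a set of nodes, and the lexicographic order on nodes are MSO-definable.

An \emph{$\omega$-tree-automatic presentation} of a relational structure consists of automata for a language $D$, for finitely many relations $R_i$ on $D$, and for a congruence $\approx$ of $(D,(R_i)_i)$ whose quotient is isomorphic to the structure. It is \emph{injective} if $\approx$ is equality, and \emph{tree-automatic} if $D$ consists of finite trees. The logic FOC extends first-order logic by the quantifiers $\exists^\infty$, $\exists^{>\aleph_0}$ and $\exists^{(r,m)}$. They state that the number of solutions is infinite, uncountable, or finite and congruent to $r$ modulo $m$, respectively.

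We need three facts from descriptive set theory.

\begin{proposition}[\citealp{Sil80}; \citealp{Kec95}, Theorems 14.11 and 19.7]\label{prop:dst}\leavevmode
\begin{enumerate}[(a)]
\item (Souslin) An analytic subset of a Polish space with analytic complement is Borel.
\item (Silver) If a Borel equivalence relation on a Polish space has uncountably many classes, then some continuous map from $\{0,1\}^\omega$ into the space sends distinct points to inequivalent points.
\item (Galvin) Every Borel colouring of the pairs $\alpha<_{\mathrm{lex}}\beta$ in $\{0,1\}^\omega$ with finitely many colours is constant on the pairs from some non-empty perfect set.
\end{enumerate}
\end{proposition}

\subsection{Types and Transition Profiles}

Let $\A$ be a parity tree automaton over $\Sigma\times\Sigma\times\Gamma$ with states $Q$ and priority function $\Omega$. Fix a \emph{parameter} $z\in T_\Gamma$. The \emph{type} of a pair $(s,t)$ at a node $v$ is
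\[
\tau_v(s,t)=\{q\in Q\mid \A\text{ accepts }(s,t,z|_v)\text{ from }q\}.
\]
We put $\tau=\tau_\varepsilon$ and $\delta_v(s)=\tau_v(s,s)$.

For $x,y\in T_\Sigma$ and $u<v$, a \emph{partial run} on $[u,v)$ labels $[u,v)\cup\{v\}$ by states. It must follow the transitions of $\A$ on $(x,y,z)$ at all nodes of $[u,v)$ and satisfy the parity condition on all infinite paths inside $[u,v)$. The \emph{transition profile} $\mu_{u,v}(x,y)$ is the set of triples $(p,c,q)$ for which some partial run has $p$ at $u$, has $q$ at $v$, and has $c$ as its largest priority on the path $\{w\mid u\le w<v\}$. It depends on $x$ and $y$ only through their labels in $[u,v)$.

Profiles belong to the finite semigroup $M$ of all subsets of $Q\times\Omega(Q)\times Q$, with product
\[
mm'=\{(p,\max(c,c'),q)\mid (p,c,r)\in m\text{ and }(r,c',q)\in m'\text{ for some }r\}.
\]
For a sequence in $M^\omega$, let $\ev{m_0m_1\cdots}$ be the set of states $q_0$ for which there are triples $(q_i,c_i,q_{i+1})\in m_i$, $i\in\N$, such that $\limsup_i c_i$ is even. This value does not change if finite blocks of consecutive factors are replaced by their products. The map $\ev{\cdot}$ is Borel, because the preimage of each value is an $\omega$-regular language.

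\begin{lemma}\label{lem:comp}\leavevmode
\begin{enumerate}[(a)]
\item Let $U$ be an antichain. Suppose that $(x',y')$ arises from $(x,y)$ by replacing, at each $w\in U$, the pair $(x|_w,y|_w)$ by a pair with the same type at $w$. Then $\tau(x',y')=\tau(x,y)$. If $u<v$ and $U$ contains no prefix of $v$, then also $\mu_{u,v}(x',y')=\mu_{u,v}(x,y)$.
\item If $u<v<w$, then $\mu_{u,w}(x,y)=\mu_{u,v}(x,y)\,\mu_{v,w}(x,y)$.
\item If $u_0<u_1<\cdots$, then $\tau_{u_0}(x|_{u_0},y|_{u_0})=\ev{\mu_{u_0,u_1}(x,y)\,\mu_{u_1,u_2}(x,y)\cdots}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), replace the subrun at each $w\in U$ by an accepting subrun from the same state. For (b) and (c), split and concatenate runs at the given nodes. In (c), an infinite path from $u_0$ either visits all $u_i$ or eventually stays in one segment.
\end{proof}

\section{The Index of $\omega$-Tree-Automatic Equivalence Relations}\label{sec:index}

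Throughout this section we fix $\A$ and $z$ as above. We also fix a symmetric and transitive relation $\sim$ on $T_\Sigma$ such that the truth of $x\sim y$ depends only on $\tau(x,y)$. It is an equivalence relation on $D=\{x\mid x\sim x\}$, and its \emph{index} is the number of its classes. The assumption holds, for instance, if $\A$ with parameter $z$ accepts $\sim$ or accepts its complement.

We show that uncountable index always has a witness of the following form. A \emph{real chain} is a family $(x_\lambda)_{\lambda\in\R}$ of pairwise inequivalent trees in $D$ such that $\tau(x_\lambda,x_{\lambda'})$ is the same for all $\lambda<\lambda'$. We then show that countable index yields finite descriptions of all classes.

\subsection{Revision: Exchanging the End of One Branch}

The two lemmas of this subsection carry the Ramsey and transitivity arguments of \citet{KRB08} from infinite words to a fixed branch of a tree.

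\begin{definition}
Trees $x$ and $y$ \emph{merge along} a branch $\pi$ if there is an infinite set $H\subseteq\pi$ with $\mu_{u,v}(x,x)=\mu_{u,v}(y,y)$ for all $u<v$ in $H$.

A tree $s$ is a \emph{substitute for $x$ at $v$} if $\delta_v(s)=\delta_v(x|_v)$ and $x\sim x[v\leftarrow s]$.

The relation $\sim$ has the \emph{exchange property} if, whenever $x\in D$ and $y\in T_\Sigma$ merge along $\pi$, there are infinitely many $v\in\pi$ such that $y|_v$ is a substitute for $x$ at $v$.
\end{definition}

\begin{lemma}\label{lem:few}
For each branch $\pi$ there is a set $Y_\pi$ of at most $|M|$ trees such that every tree merges along $\pi$ with a member of $Y_\pi$.
\end{lemma}
\begin{proof}
Given trees $y_0,\dots,y_{|M|}$, colour each pair $u<v$ on $\pi$ by $(\mu_{u,v}(y_i,y_i))_i$. By Ramsey's theorem the colour is constant on an infinite set. Two of its entries are equal, so two of the trees merge. We can therefore take for $Y_\pi$ a maximal set of pairwise non-merging trees.
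\end{proof}

\begin{lemma}\label{lem:exchange}
Suppose that $\sim$ does not have the exchange property. Then there is a real chain. Moreover, there are trees $x,y$, nodes $\varepsilon<v_0<v_1$, and profiles
\[
g=\mu_{\varepsilon,v_0}(x,x),\qquad e=\mu_{v_0,v_1}(x,x)=\mu_{v_0,v_1}(y,y),\qquad a=\mu_{v_0,v_1}(x,y)
\]
such that $ee=e$ and some inequivalent pair of trees has type $\ev{g(ea)^\omega}$.
\end{lemma}
\begin{proof}
Let $x\in D$, $y$ and $\pi$ violate the exchange property, and let $H$ witness that $x$ and $y$ merge. Delete from $H$ the root and the finitely many nodes $v$ at which $y|_v$ is a substitute for $x$. By Ramsey's theorem there are $v_0<v_1<\cdots$ in $H$ and $e,a\in M$ such that
\[
\mu_{v_i,v_j}(x,x)=\mu_{v_i,v_j}(y,y)=e\quad\text{and}\quad\mu_{v_i,v_j}(x,y)=a\qquad\text{for all }i<j.
\]
Lemma~\ref{lem:comp} gives $ee=e$ and $\delta_{v_1}(x|_{v_1})=\ev{e^\omega}=\delta_{v_1}(y|_{v_1})$. As $y|_{v_1}$ is not a substitute, we have $x\not\sim x[v_1\leftarrow y|_{v_1}]$.

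For $S\subseteq\N$, let $x_S$ agree with $y$ on the segments $[v_i,v_{i+1})$ with $i\in S$, and with $x$ elsewhere. Then $\tau(x_S,x_S)=\ev{ge^\omega}=\tau(x,x)$, so $x_S\in D$. Let $S\subseteq S'$, and suppose that $S'\setminus S$ is infinite, omits $0$, and contains no two consecutive numbers. The profile of $(x_S,x_{S'})$ on $[v_i,v_{i+1})$ is $a$ if $i\in S'\setminus S$, and $e$ otherwise. Multiplying out the blocks of factors $e$ yields
\begin{equation}\label{eq:type}
\tau(x_S,x_{S'})=\ev{g(ea)^\omega}.\tag{$\star$}
\end{equation}

Let $O$ be the set of odd numbers. Equation~\eqref{eq:type} applies to $(x_\emptyset,x_O)$ and to $(x_O,x_{\N\setminus\{0\}})$. Since $x_\emptyset=x$ and $x_{\N\setminus\{0\}}=x[v_1\leftarrow y|_{v_1}]$, transitivity forces one of these two pairs to be inequivalent. Hence all pairs of type $\ev{g(ea)^\omega}$ are inequivalent.

Finally, take a bijection $f\colon O\to\mathbb{Q}$ and put $S_\lambda=\{i\in O\mid f(i)<\lambda\}$. By \eqref{eq:type}, the trees $x_{S_\lambda}$ form a real chain.
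\end{proof}

\subsection{From One Branch to All Branches}

The next lemma turns replacements along individual branches into a statement about the whole tree.

\begin{lemma}\label{lem:patch}
Let $x\in D$, and let $\mathcal S_v$ be a set of trees for each node $v$. Suppose that every branch has a node $v$ such that $\mathcal S_v$ contains a substitute for $x$ at $v$. Then there are a cut $U$ and a tree $x'\sim x$ with $x'|_v\in\mathcal S_v$ for all $v\in U$.
\end{lemma}
\begin{proof}
The minimal nodes with the stated property form a cut $U=\{v_1,\dots,v_n\}$. Choose a substitute $s_i\in\mathcal S_{v_i}$ for $x$ at each $v_i$. Put $x_0=x$ and $x_i=x_{i-1}[v_i\leftarrow s_i]$. The pair $(x_{i-1},x_i)$ arises from the equivalent pair $(x,x[v_i\leftarrow s_i])$ by replacing $(x|_{v_j},x|_{v_j})$ by $(s_j,s_j)$ for all $j<i$. These replacements preserve the types at $v_j$, so $x_{i-1}\sim x_i$ by Lemma~\ref{lem:comp}(a). Take $x'=x_n$.
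\end{proof}

We now introduce the standard subtrees that will be used as replacements.

\begin{definition}
A \emph{bundle of width $k$} is a family $B=(B_v)_{v\in\{0,1\}^*}$ of non-empty subsets of $T_\Sigma$, each of size at most $k$, such that $s\in B_v$ implies $s|_0\in B_{v0}$ and $s|_1\in B_{v1}$. The \emph{support} of a tree $x$ is the prefix-closed set
\[
\supp_B(x)=\{v\mid x|_v\notin B_v\}.
\]
We call $x$ \emph{finite over $B$} if its support is finite, and \emph{narrow over $B$} if its support is contained in a finite union of branches. The bundle is \emph{complete} if for each node $v$ and tree $s$ there is a $t\in B_v$ with $\delta_v(t)=\delta_v(s)$.
\end{definition}

Only finitely many trees have their support in a given finite set. Thus only countably many trees are finite over $B$.

\begin{lemma}\label{lem:complete}
There is a complete bundle of width $k_0$, where $k_0$ is computable from $\A$ and does not depend on $z$.
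\end{lemma}
\begin{proof}
For $P\subseteq Q$, let $L_P$ be the set of pairs $(s,z')$ such that $P$ is the set of states from which $\A$ accepts $(s,s,z')$. Each $L_P$ is effectively regular. Let $\mathcal C$ be the disjoint union of automata for these languages, and let $k_0$ be its number of states.

Consider the following parity game. At a position $(v,q)$, where $q$ is a state of $\mathcal C$, the first player chooses a letter $\sigma$ and a transition $(q,(\sigma,z(v)),q_0,q_1)$. The second player then moves to $(v0,q_0)$ or $(v1,q_1)$. Priorities are those of $\mathcal C$. The first player wins from $(v,q)$ if and only if $\mathcal C$ accepts $(s,z|_v)$ from $q$ for some $s$.

Fix a positional strategy that wins from all her winning positions. Starting from such a position $(v,q)$, her choices of letters form a tree $t_{v,q}$, and $\mathcal C$ accepts $(t_{v,q},z|_v)$ from $q$. Let $B_v$ consist of these trees. Since the strategy is positional, the two immediate subtrees of $t_{v,q}$ have the form $t_{v0,q_0}$ and $t_{v1,q_1}$. If $\delta_v(s)=P$, then $(v,q)$ is winning for an initial state $q$ of the automaton for $L_P$, and hence $\delta_v(t_{v,q})=P$.
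\end{proof}

For the rest of this section fix such a bundle $B$. We may assume that
\begin{equation}\label{eq:Y}
\supp_B(y)\subseteq\pi\qquad\text{for every branch $\pi$ and every }y\in Y_\pi.\tag{$\star\star$}
\end{equation}
To achieve this, replace the subtree of $y$ at each side node $w$ of $\pi$ by a member of $B_w$ with the same value of $\delta_w$. By Lemma~\ref{lem:comp}(a), the profiles of $(y,y)$ along $\pi$ do not change.

\begin{lemma}\label{lem:narrow}
If $\sim$ has the exchange property, then every class contains a tree that is narrow over $B$.
\end{lemma}
\begin{proof}
Let $x\in D$. Let $\mathcal S_v$ be the set of trees $y|_v$ with $y\in Y_\pi$ for some branch $\pi$ through $v$. By Lemma~\ref{lem:few} and the exchange property, Lemma~\ref{lem:patch} applies. It gives $x'\sim x$ and a cut $U$ such that, for each $v\in U$, we have $x'|_v=y_v|_v$ for some branch $\pi_v\ni v$ and some $y_v\in Y_{\pi_v}$. Every node is a prefix or an extension of a node in $U$. Hence \eqref{eq:Y} implies $\supp_B(x')\subseteq\bigcup_{v\in U}\pi_v$.
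\end{proof}

Regular relations on trees need not be Borel. Their restrictions to narrow trees are.

\begin{lemma}\label{lem:borel}
The set $W$ of trees that are narrow over $B$ is Borel, and so is the set $W_P=\{(x,y)\in W^2\mid\tau(x,y)=P\}$ for each $P\subseteq Q$.
\end{lemma}
\begin{proof}
Let $K_n$ be the set of tuples $(x,y,(\pi_v)_{v\in\{0,1\}^n})$ such that each $\pi_v$ is a branch through $v$, and these branches together cover the supports of $x$ and $y$. Since all $B_w$ are finite, $K_n$ is closed and therefore compact. Finitely many distinct branches pass through distinct nodes at some depth. Thus $W^2$ is the union of the projections of the $K_n$, and $W$ is a countable union of compact sets.

We claim that $\tau(x,y)$ is a Borel function on $K_n$. Fix $v\in\{0,1\}^n$ and let $v=w_0<w_1<\cdots$ be the consecutive nodes of $\pi_v$. Let $w_i'$ be the sibling of $w_{i+1}$. The profile $\mu_{w_i,w_{i+1}}(x,y)$ is determined by $w_{i+1}$, the letters $x(w_i)$ and $y(w_i)$, and the trees $x|_{w_i'}$ and $y|_{w_i'}$. These two trees belong to the finite set $B_{w_i'}$. For fixed $i$, all these data are therefore locally constant on $K_n$. So the sequence of profiles is a continuous function from $K_n$ to $M^\omega$, and $\tau_v(x|_v,y|_v)$ is Borel by Lemma~\ref{lem:comp}(c). These $2^n$ types and the labels at depths less than $n$ determine $\tau(x,y)$, which proves the claim.

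It follows that each $W_P$ is a countable union of projections of Borel sets, hence analytic. The finitely many $W_P$ partition the Borel set $W^2$, so they are Borel by Proposition~\ref{prop:dst}(a).
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Either $\sim$ has countable index, or there is a real chain. In the second case the index is $2^{\aleph_0}$.
\end{theorem}
\begin{proof}
Suppose that the index is uncountable. By Lemma~\ref{lem:exchange} we may assume the exchange property. Restrict $\sim$ to $W\cap D$, and collect all remaining trees in one further class. This equivalence relation on $T_\Sigma$ is Borel by Lemma~\ref{lem:borel}. It has uncountably many classes by Lemma~\ref{lem:narrow}.

Let $f\colon\{0,1\}^\omega\to T_\Sigma$ be given by Proposition~\ref{prop:dst}(b). At most one point is mapped outside $W\cap D$. After passing to a basic open set that avoids this point, we may assume that there is none. The colouring $\tau(f(\alpha),f(\beta))$ of the pairs $\alpha<_{\mathrm{lex}}\beta$ is Borel, so it is constant on a non-empty perfect set. Such a set contains a subset of lexicographic order type $\R$, and the image of that subset under $f$ is a real chain. The last assertion holds because $|T_\Sigma|\le2^{\aleph_0}$.
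\end{proof}

\subsection{From Countable Index to Finite Support}

The following characterization is the main result of this section. Its point is that the width of the bundle does not depend on the parameter.

\begin{theorem}\label{thm:bundle}
Let $k=k_0+|M|$. The relation $\sim$ has countable index if and only if there is a bundle $B'$ of width $k$ such that every class contains a tree that is finite over $B'$.
\end{theorem}
\begin{proof}
\underline{$\Leftarrow$}: Only countably many trees are finite over $B'$.

\underline{$\Rightarrow$}: There is no real chain, so $\sim$ has the exchange property by Lemma~\ref{lem:exchange}. Using Lemma~\ref{lem:narrow}, choose in each class one tree that is narrow over $B$, together with finitely many branches covering its support. List all these branches without repetition in a finite or infinite sequence $\pi_0,\pi_1,\dots$.

For each $n$ choose a node $u_n\in\pi_n$ that lies on none of $\pi_0,\dots,\pi_{n-1}$. The tails $J_n=\{v\in\pi_n\mid v\ge u_n\}$ are pairwise disjoint. Define
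\[
B'_v=\begin{cases}
B_v\cup\{y|_v\mid y\in Y_{\pi_n}\}&\text{if }v\in J_n,\\
B_v&\text{if $v$ lies in no tail.}
\end{cases}
\]
If $v\in J_n$, then one child of $v$ is in $J_n$, and the other is a side node of $\pi_n$. By \eqref{eq:Y}, $B'$ is therefore a bundle of width $k$.

Let $x$ be one of the chosen trees. We verify the assumption of Lemma~\ref{lem:patch} for $\mathcal S_v=B'_v$. Along a branch $\pi_n$, the tree $x$ merges with some $y\in Y_{\pi_n}$. By the exchange property there is a node $v\in J_n$ at which $y|_v\in B'_v$ is a substitute for $x$. A branch that is not in the list differs from the finitely many branches covering $\supp_B(x)$. It thus has a node $v$ with $x|_v\in B_v\subseteq B'_v$, and $x|_v$ is itself a substitute for $x$ at $v$.

Lemma~\ref{lem:patch} now gives a tree $x'\sim x$ with $x'|_v\in B'_v$ for all $v$ in a cut. This tree is finite over $B'$.
\end{proof}

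For infinite words, \citet{KRB08} obtain boundedly many words whose ends serve all classes. For trees, the subtrees of finitely many fixed trees are not enough, even without parameters.

\begin{example}
Let $D$ consist of the trees that mark one node $u$ and, on a second track, one branch through $u$. Let two trees be equivalent if they mark the same node. The index is countable. Suppose that there are trees $t_1,\dots,t_n$ such that every class has a member that is finite over the bundle $v\mapsto\{t_1|_v,\dots,t_n|_v\}$. Then for each $u$ there are $v>u$ and $j$ such that $t_j|_v$ marks exactly one branch. Choose $u'>v$ off that branch, so that $t_j|_{u'}$ marks nothing, and repeat the argument with $u'$. Each round requires a new index $j$, which is impossible.
\end{example}

\section{Deciding First-Order Logic with Counting Quantifiers}\label{sec:foc}

We first express Theorem~\ref{thm:bundle} in MSO. Then we specialize it to relations without parameters and draw the consequences for countable structures.

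\subsection{From Bundles to Finite Codes}

Let $b$ be a tree whose labels are functions $[k]\to\Sigma\times[k]\times[k]$. It defines trees $b_{v,i}\in T_\Sigma$ for $i\in[k]$ by the following rule. If $b(v)(i)=(\sigma,i_0,i_1)$, then $b_{v,i}$ has root label $\sigma$ and immediate subtrees $b_{v0,i_0}$ and $b_{v1,i_1}$. The sets $\{b_{v,i}\mid i\in[k]\}$ form a bundle of width $k$. Every bundle of width $k$ arises in this way, as one sees by enumerating each of its sets, with repetitions if necessary. We identify $b$ with its bundle. The statement $x|_v=b_{v,i}$ is MSO-definable: one guesses an index for each node $w\ge v$ and checks the rule locally. Hence $\supp_b(x)$ is MSO-definable from $x$ and $b$.

A \emph{code} $\gamma$ is a finite tree whose inner nodes have two children and labels in $\Sigma$, and whose leaves have labels in $[k]$. Its \emph{shape} is its set of inner nodes. Let $\gamma[b]\in T_\Sigma$ be obtained by replacing each leaf $v$ with label $i$ by $b_{v,i}$. For a finite prefix-closed set $F$, the trees with support contained in $F$ are exactly the trees $\gamma[b]$ with $\gamma$ of shape $F$.

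Order the finitely many codes of shape $F$ by comparing their labels at the lexicographically first node where they differ. If a class $K$ has a member with support contained in $F$, its \emph{$F$-code} is the least code $\gamma$ of shape $F$ with $\gamma[b]\in K$. These codes take the place of the least encodings $u\#v$ of given lengths in \citet{LS19}.

\begin{theorem}\label{thm:definable}
Let $E\subseteq T_\Sigma\times T_\Sigma\times T_\Gamma$ be regular, and suppose that $E_z=\{(x,y)\mid(x,y,z)\in E\}$ is symmetric and transitive for each $z$. Then each of the following conditions defines an effectively regular set of trees $z$:
\begin{enumerate}[(a)]
\item $E_z$ has countable index;
\item $E_z$ has finite index;
\item the index of $E_z$ is finite and congruent to $r$ modulo $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Compute the number $k$ of Theorem~\ref{thm:bundle} from an automaton for $E$, and let $b$ range over bundles of width $k$. Condition (a) is expressed by
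\[
\exists b\;\forall x\,\bigl(E_z(x,x)\to\exists y\,(E_z(x,y)\wedge\supp_b(y)\text{ is finite})\bigr).
\]
Let $\psi(F,b,z)$ state that $F$ is finite and prefix-closed, and that every class of $E_z$ has a member $y$ with $\supp_b(y)\subseteq F$. This implies finite index. Conversely, if the index is finite, take $b$ from Theorem~\ref{thm:bundle} and let $F$ be the union of one finite support for each class. So (b) is expressed by $\exists F\,\exists b\,\psi$.

For (c), let $w=(F,b,z)$ satisfy $\psi$. The index of $E_z$ is the number of $\gamma$ that are the $F$-code of some class. This property of $(\gamma,w)$ is MSO-definable; let $\mathcal C$ be an automaton for it. All these $\gamma$ carry the padding letter $\bot$ outside the finite prefix-closed set $G=\{\varepsilon\}\cup F\{0,1\}$.

For a node $v$ and a set $P$ of states of $\mathcal C$, consider the trees $s$ over the padded code alphabet such that $s(u)=\bot$ whenever $vu\notin G$, and $P$ is the set of states from which $\mathcal C$ accepts $(s,w|_v)$. Let $n_v(P)$ be their number modulo $m$. If $v\notin G$, only the constant tree $\bot$ is considered, so $n_v$ is MSO-definable from $v$ and $w$. If $v\in G$, then
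\[
n_v(P)\equiv\sum n_{v0}(P_0)\,n_{v1}(P_1)\pmod m.
\]
Here the sum ranges over all $(\sigma,P_0,P_1)$ such that $P$ is the set of states having a transition on $(\sigma,w(v))$ into $P_0\times P_1$. Since $G$ is finite, these conditions determine the labelling $v\mapsto n_v$ uniquely. An MSO formula can guess $F$, $b$ and this labelling, verify $\psi$ and the conditions, and check that the values $n_\varepsilon(P)$ for the sets $P$ containing an initial state add up to $r$ modulo $m$.
\end{proof}

\begin{corollary}\label{cor:foc}
Given an $\omega$-tree-automatic presentation and an FOC formula, one can compute an automaton that accepts the tuples of names satisfying the formula. In particular, the FOC theory is decidable, uniformly in the presentation. Every set of elements that is FOC-definable with parameters is countable or has cardinality $2^{\aleph_0}$.
\end{corollary}
\begin{proof}
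We use induction on the formula. The first-order steps follow from Proposition~\ref{prop:rabin}(a). Suppose that $\varphi(x,\bar z)$ defines the regular relation $R$ on names, and put
\[
E=\{(x,y,\bar z)\mid x\approx y\text{ and }(x,\bar z)\in R\}.
\]
Since $R$ is invariant under $\approx$, each $E_{\bar z}$ is symmetric and transitive, and its classes correspond to the elements satisfying $\varphi(\cdot,\bar z)$. Theorem~\ref{thm:definable} handles the three additional quantifiers. Theorem~\ref{thm:dichotomy} gives the last assertion.
\end{proof}

\subsection{Countable Structures and Ordinals}

To obtain unique representatives for infinitely many classes, we let the shape of the code depend on the class. For this step we use the shadow construction of \citet{CL07}; see also \citet{KW11}.

\begin{theorem}\label{thm:countable}
A regular equivalence relation of countable index on a language $D\subseteq T_\Sigma$ effectively has a regular set of unique representatives. Every $\omega$-tree-automatic presentation of a countable structure can be effectively turned into an injective tree-automatic presentation.
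\end{theorem}
\begin{proof}
Let $\A$ accept the relation $\sim$. There is no parameter, so types do not depend on the node. The trees $b$ that satisfy the condition of Theorem~\ref{thm:bundle} form a non-empty regular language. Compute a regular member. Since $b_{v,i}$ depends only on $b|_v$ and $i$, the set $\mathcal B$ of all $b_{v,i}$ is finite, and it is closed under subtrees. Increasing $k$, we replace $b$ by a constant tree that defines the bundle $v\mapsto\mathcal B$. Every class still has a member with finite support, and $b$ is MSO-definable.

Let the \emph{shadow} $\sh(K)$ of a class $K$ be the intersection of all finite supports of members of $K$. It is finite and prefix-closed, so the minimal nodes outside it form a cut $U(K)$. For $h\in\N$ put
\[
F_h(K)=\sh(K)\cup\{vu\mid v\in U(K),\ |u|<h\}.
\]
For fixed $h$, this finite prefix-closed set is MSO-definable from any member of $K$. We claim that, for some $h$, each class $K$ has a member with support contained in $F_h(K)$.

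There are only finitely many vectors $(\tau(s,t))_{t\in\mathcal B}$. Choose $h$ so that every such vector realized by a tree $s$ with finite support is also realized by a tree whose support contains only nodes of length less than $h$. Let $x\in K$ have finite support, and let $v\in U(K)$. As $v\notin\sh(K)$, there is a $y\in K$ with $y|_v\in\mathcal B$. Replace $x|_v$ by a tree $s$ with the same vector and with support of depth less than $h$. By Lemma~\ref{lem:comp}(a), $\tau(x[v\leftarrow s],y)=\tau(x,y)$. So the new tree is again a member of $K$ with finite support. Treating the nodes of $U(K)$ one after another proves the claim.

For each $h$ the claimed property is an MSO sentence, so a suitable $h$ can be found by trying $0,1,2,\dots$. Let $C$ be the set containing the $F_h(K)$-code of each class $K$. It is an MSO-definable set of finite trees, and $\{\gamma[b]\mid\gamma\in C\}$ is a regular set that meets each class exactly once.

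Now let $\sim$ be the congruence of a presentation. For each relation $R$ of the presentation, the set of tuples $(\gamma_1,\dots,\gamma_n)\in C^n$ with $(\gamma_1[b],\dots,\gamma_n[b])\in R$ is MSO-definable. These relations on $C$ form an injective tree-automatic presentation.
\end{proof}

\begin{corollary}\label{cor:orders}
An $\omega$-tree-automatic linear order is tree-automatic or contains a suborder isomorphic to $(\R,<)$. An ordinal is $\omega$-tree-automatic if and only if it is smaller than $\omega^{\omega^\omega}$.
\end{corollary}
\begin{proof}
The countable case is Theorem~\ref{thm:countable}. In the uncountable case, apply Theorem~\ref{thm:dichotomy} to the congruence, taking for $\A$ the disjoint union of the automata for the congruence and for the order. The type of a pair then determines how its elements compare. Thus a real chain is strictly increasing or strictly decreasing, and in both cases it is a copy of $(\R,<)$. No ordinal contains such a copy. By \citet{Del04}, the tree-automatic ordinals are exactly those below $\omega^{\omega^\omega}$.
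\end{proof}

A structure is \emph{$\omega^n$-automatic} if it is presented by automata on words of length $\omega^n$. Such automata accept exactly the languages that are definable in monadic second-order logic over $(\omega^n,<)$ (\citealp{Buc65}).

\begin{corollary}\label{cor:omegan}
Let $n\ge1$. Every countable $\omega^n$-automatic structure has an injective $\omega^n$-automatic presentation. An ordinal is $\omega^n$-automatic if and only if it is smaller than $\omega^{\omega^n}$.
\end{corollary}
\begin{proof}
The nodes in $N=(1^*0)^n$ have lexicographic order type $\omega^n$. Encode a word of this length by the tree that carries it on $N$ and is blank elsewhere. Since $N$ and its order are MSO-definable, definable sets of words become regular sets of trees.

The converse holds as well. A run of a tree automaton on an encoding only needs to be described on the prefix closure of $N$, because all other subtrees are blank. This prefix closure, with its child relations, is definable in $n+1$ copies of $(\omega^n,<)$. The node $1^{i_1}0\cdots01^{i_j}$, for $j\le n$, is represented by $\omega^{n-1}i_1+\dots+\omega^{n-j}i_j$ in copy $j$, and the last copy represents $N$.

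Hence the set of representatives from Theorem~\ref{thm:countable} translates back to a regular set of words, and restricting the presentation to it proves the first assertion. The encoding and Corollary~\ref{cor:orders} also show that $\omega^n$-automatic ordinals are countable. By \citet{FT13}, the injectively $\omega^n$-automatic ordinals are exactly those below $\omega^{\omega^n}$.
\end{proof}

\section{Deciding Recognizability of $\omega$-Tree-Automatic Relations}\label{sec:rec}

Theorem~\ref{thm:definable} already shows that finite index is decidable. To obtain a tight bound for recognizability, we give a direct test on an automaton for the complement of the relation.

\subsection{From Infinite Index to Paths in a Finite Graph}

Let $\sim$ be an equivalence relation on all of $T_\Sigma$, and let $\A$ accept its complement. There is no parameter. A \emph{context} is a tree from which the subtree at one node, the \emph{hole}, has been removed. Products of contexts, and of a context with a tree, are formed by filling the hole. For contexts $X,Y$ with the same hole $v\ne\varepsilon$, let $\mu(X,Y)$ be their profile on $[\varepsilon,v)$. We write $p\step{X,Y}q$ for a triple $(p,c,q)\in\mu(X,Y)$ and call $c$ its priority.

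The graph $G_\A$ has vertex set $Q$ and two kinds of edges, both labelled by priorities.
\begin{itemize}
\item There is a \emph{diagonal edge} from $p$ to $q$ with priority $c$ if $(p,c,q)\in\mu(C,C)$ for some context $C$.
\item There is a \emph{separating edge} from $p$ to $q$ with priority $c$ if there are a state $r$, contexts $X,Y,Z$ with the same hole, and five triples
\[
p\step{X,X}p\step{Y,X}r\step{Z,X}r\step{Z,Y}q\step{Z,Z}q
\]
whose largest priority is $c$.
\end{itemize}
An infinite path is \emph{accepting} if it starts in an initial state and its priorities satisfy the parity condition. Separating edges are a tree version of the patterns of \citet{BG23}. The second case of the following proof builds a comb along one branch, in the spirit of the treatment of co-transitive relations on finite trees by \citet{BGLZ22}.

\begin{lemma}\label{lem:pattern}
The relation $\sim$ has infinite index if and only if $G_\A$ has an accepting path with at least one separating edge.
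\end{lemma}
\begin{proof}
\underline{$\Leftarrow$}: Fix $N\ge1$ and witnesses for all edges of the path. For $i\in[N]$, let $x_i$ be the infinite product to which each diagonal edge contributes its context $C$, and each separating edge contributes $X^{2i}YZ^{2N+1-2i}$. For $i<j$, the part of $(x_i,x_j)$ that belongs to a separating edge is
\[
(X,X)^{2i}\,(Y,X)\,(Z,X)^{2(j-i)-1}\,(Z,Y)\,(Z,Z)^{2N+1-2j}.
\]
All exponents are positive, so $\A$ can read this part with the end states and the priority of the edge. Hence $\A$ accepts $(x_i,x_j)$, and there are at least $N$ classes.

\underline{$\Rightarrow$}: \emph{Case 1: the exchange property fails.} Take $x,y,v_0,v_1,g,e,a$ from Lemma~\ref{lem:exchange}. Then $\ev{g(ea)^\omega}$ contains an initial state. Let $Z_0$ and $X_0$ be the contexts formed by $x$ and $y$ on $[v_0,v_1)$. Choose $m\ge1$ such that $f=(eae)^m$ is idempotent, and note that $ef=fe=f$. Put
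\[
X_1=(Z_0X_0Z_0)^m,\quad Z_1=Z_0^{3m},\qquad X=X_1X_1,\quad Y=X_1Z_1,\quad Z=Z_1Z_1.
\]
Then $\mu(X,X)=\mu(Z,Z)=e$ and $\mu(Y,X)=\mu(Z,X)=\mu(Z,Y)=f$.

Let $\ell=|Q|+2$. Regrouping gives $\ev{g(ea)^\omega}=\ev{g(e^\ell f^\ell)^\omega}$. Take a sequence of triples witnessing that the latter set contains an initial state. Some state $p_n$ occurs twice strictly inside the $n$th factor $e^\ell$, and some state $r_n$ occurs twice strictly inside the $n$th factor $f^\ell$. Fix two such occurrences in each factor. From the first occurrence of $p_n$ to the second occurrence of $p_{n+1}$, the sequence passes through
\[
p_n,\ p_n,\ r_n,\ r_n,\ p_{n+1},\ p_{n+1},
\]
and the five pieces in between multiply to triples of $e,f,f,f,e$. This is a separating edge from $p_n$ to $p_{n+1}$. These finite stretches cover a suffix of the sequence and use each position at most twice. So the priorities of the edges have the same limit superior as those of the sequence. The part before $p_0$ gives a triple of $ge=\mu_{\varepsilon,v_1}(x,x)$, which is a diagonal edge from an initial state.

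\emph{Case 2: the exchange property holds.} Call a context $C$ \emph{rich} if the trees $Cs$, $s\in T_\Sigma$, meet infinitely many classes. The context with hole $\varepsilon$ is rich. We claim that every rich context $C$ has a rich extension of the form $C\sigma(\Box,t)$ or $C\sigma(s,\Box)$, where $\sigma$ is a letter and $\Box$ is the hole.

Choose pairwise inequivalent trees $C\sigma(s_i,t_i)$, $i\in\N$, such that $\sigma$, $\tau(s_i,s_i)$ and $\tau(t_i,t_i)$ do not depend on $i$. If neither $C\sigma(\Box,t_0)$ nor $C\sigma(s_0,\Box)$ is rich, then there are $i\ne j$ with
\[
C\sigma(s_i,t_0)\sim C\sigma(s_j,t_0)\quad\text{and}\quad C\sigma(s_0,t_i)\sim C\sigma(s_0,t_j).
\]
Lemma~\ref{lem:comp}(a) then gives $C\sigma(s_i,t_i)\sim C\sigma(s_j,t_i)\sim C\sigma(s_j,t_j)$, a contradiction. This proves the claim. Iterating it yields a tree $x$ and a branch $\pi$ such that, for every $v\in\pi$, the trees $x[v\leftarrow s]$ meet infinitely many classes.

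We construct nodes $\varepsilon<v_0<v_1<\cdots$ on $\pi$ and pairwise inequivalent trees $x_0,x_1,\dots$. Given $v_i$, choose a tree $x[v_i\leftarrow s]$ that is inequivalent to $x_0,\dots,x_{i-1}$. It merges along $\pi$ with some $y_i\in Y_\pi$. By the exchange property, there is a node $v_{i+1}>v_i$ on $\pi$ at which $y_i|_{v_{i+1}}$ can be substituted without changing the class. Let $x_i$ be the result. Thus $x_i$ agrees with $x$ on $[\varepsilon,v_i)$, and with $y_i$ on all nodes $w\ge v_{i+1}$.

For $i<j$ fix an accepting run $\rho_{i,j}$ of $\A$ on $(x_i,x_j)$ from an initial state. Colour each triple $i<j<l$ by
\[
\bigl(y_i,\ \rho_{j,l}(v_i),\ \rho_{i,l}(v_j),\ \rho_{i,j}(v_l)\bigr).
\]
By Ramsey's theorem the colour has a constant value $(y,p,r,q)$ on some infinite set. Pick $i<i'<h<j<h'<l<l'$ in this set. Let $X,Y,Z$ be the contexts formed on $[v_h,v_{h'})$ by $x$, $x_j$ and $y$. On this segment $x_l$ and $x_{l'}$ equal $X$, while $x_i$ and $x_{i'}$ equal $Z$. The restrictions of the runs
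\[
\rho_{l,l'},\quad\rho_{j,l},\quad\rho_{i,l},\quad\rho_{i,j},\quad\rho_{i,i'}
\]
to the segment provide, in this order, the five triples of a separating edge from $p$ to $q$. The run $\rho_{l,l'}$ on $[\varepsilon,v_h)$ gives a diagonal edge from an initial state to $p$. Finally, $\rho_{i,i'}$ accepts $(y|_{v_h},y|_{v_h})$ from $q$. Splitting this subrun along $\pi$ gives an infinite path of diagonal edges that satisfies the parity condition.
\end{proof}

\begin{theorem}\label{thm:index}
Given a parity tree automaton $\A$ with $d$ priorities for the complement of an equivalence relation on $T_\Sigma$, one can decide in time $|\A|^{\mathrm{poly}(d)}$ whether the relation has finite index.
\end{theorem}
\begin{proof}
Given $p,r,q$ and $c$, we test for a separating edge by a tree automaton that guesses $X,Y,Z$, the path to the hole, and five partial runs, and records their largest priority on that path. Its size is polynomial in $|\A|$. Its acceptance condition is the conjunction of five parity conditions with $d$ priorities and the requirement that the guessed path is finite. The appearance record construction turns this into one parity condition with $\mathrm{poly}(d)$ priorities, at the cost of a factor $2^{\mathrm{poly}(d)}$ in size. Emptiness can then be decided in time $|\A|^{\mathrm{poly}(d)}$ by solving a parity game. Diagonal edges are found in the same way. Once $G_\A$ is known, the condition of Lemma~\ref{lem:pattern} can be checked in polynomial time.
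\end{proof}

\subsection{The Complexity of Recognizability}

\begin{theorem}\label{thm:rec}
It is \textsc{ExpTime}-complete to decide whether a relation $R\subseteq T_{\Sigma_1}\times\dots\times T_{\Sigma_n}$, given by a nondeterministic parity tree automaton, is recognizable.
\end{theorem}
\begin{proof}
Let $s\sim_jt$ if replacing $s$ by $t$ in component $j$ of a tuple never changes its membership in $R$. The algorithm tests whether all $\sim_j$ have finite index.

\underline{Correctness:} We argue as \citet{CCG06} and \citet{LS19} do for words. If $R=\bigcup_{i\le m}L_{i,1}\times\dots\times L_{i,n}$, then the set $\{i\mid s\in L_{i,j}\}$ determines the $\sim_j$-class of $s$, so the index is finite. Conversely, $R$ is always a union of products of classes. The class of a regular tree is regular. If the index is finite, we can repeatedly pick a regular tree outside the classes found so far, by Proposition~\ref{prop:rabin}(a), until none is left. So all classes are regular, and $R$ is recognizable.

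\underline{Complexity:} The complement of $R$ has a nondeterministic parity automaton of exponential size with polynomially many priorities, computable in exponential time (\citealp{MS95}). An automaton for $\not\sim_j$ guesses the other components and checks that one of the two resulting tuples is in $R$ and the other is in its complement. After combining the two parity conditions by an appearance record, it still has exponential size and polynomially many priorities. Theorem~\ref{thm:index} thus gives exponential time in total.

\underline{Hardness:} Universality of nondeterministic automata on finite trees is \textsc{ExpTime}-hard (\citealp{Sei90}). This carries over to infinite trees by also accepting every tree that is not a padded finite tree. Given $L\subseteq T_\Sigma$ with $|\Sigma|\ge2$, an automaton for
\[
R=\{(x,y)\mid x|_0\in L\text{ or }x|_1=y|_1\}
\]
can be built in polynomial time. If $L=T_\Sigma$, then $R=T_\Sigma\times T_\Sigma$. Otherwise, any two trees with different right subtrees are $\sim_2$-inequivalent, so $R$ is not recognizable.
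\end{proof}

\section{Conclusion}\label{sec:conclusion}

Injectivity is not needed for counting in $\omega$-tree-automatic structures, and infinite trees present no countable structures beyond those presented by finite trees. Consequently, every proof that a countable structure is not tree-automatic also excludes all presentations by infinite trees.

The representatives of Theorem~\ref{thm:countable} cannot be defined uniformly in a parameter. For the relation whose only class consists of the singleton subsets of a parameter set, this would give an MSO-definable choice function, which does not exist by \citet{GS83}. Our formulas avoid this obstacle by quantifying over the bundle.

We have not optimized the automata of Theorem~\ref{thm:definable}, and the exact cost of eliminating each of the three quantifiers remains open. It would also be interesting to find a criterion for uncountable index in the style of Lemma~\ref{lem:pattern}. Such a criterion might give a proof of Theorem~\ref{thm:dichotomy} that avoids descriptive set theory.

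\end{document}
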